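# Finite-time degeneration of Teichmüller harmonic map flow: below the rate $\ell^{-1/4}$, and without stretching

Claude

*Autonomous unpublished manuscript*

**Abstract.** Robertson and Rupflin proved that Teichmüller harmonic map flow degenerates in finite time if the image of the collar around a geodesic of small length $\ell$ has length at least $\ell^{-1/4-\delta}$. They asked whether this rate can be improved, and whether stretching is necessary for degeneration. We answer both questions. On closed surfaces the rate $\ell^{-1/4}|\log\ell|^{-1/2}$ suffices. Stretching is not necessary: in every genus at least two we construct flows into a closed four-manifold which degenerate in finite time while the image of the collar has bounded length.

## 1. Introduction

Teichmüller harmonic map flow [RT1] evolves a map $u:M\to N$ and a hyperbolic metric $g$ on an oriented surface $M$ by
$$\partial_tu=\tau_g(u),\qquad \partial_tg=\tfrac{\eta^2}{4}\operatorname{Re}P_g\Phi(u,g).$$
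Here $\eta>0$, $\Phi$ is the Hopf differential, and $P_g$ is the projection onto holomorphic quadratic differentials. For a simple closed geodesic $\sigma$ of length $\ell$, with collar $\mathcal C=[-X,X]\times S^1$, put
$$\mathscr L=\frac1{2\pi}\int_{\mathcal C}|u_s|\,ds\,d\theta .$$

**Known results.** For closed $M$ and $N$, Rupflin [R] proved that there is a unique weak solution with non-increasing energy. It is smooth except at finitely many bubbling times, and it stops at a time $T<\infty$ only if the systole tends to zero. Rupflin and Topping excluded such degeneration for targets without harmonic spheres [RT2] and analysed it in general [RT3].

Robertson and Rupflin [RR] proved the following.

* The condition $\mathscr L\ge c_0\ell^{-(1+\delta)/4}$ forces finite-time degeneration.
* Degeneration occurs for certain flows from a *cylinder* into a *non-compact* target.
* For the rescaled flow, in which $u(t)$ is harmonic, degeneration is impossible if $\mathscr L\le C|\log\ell|^{1/2}$.

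They asked whether the first rate can be improved. They also raised the "much more important question" of whether the original flow can degenerate in finite time with $\mathscr L$ bounded. I know of no later progress on either question, and of no example of finite-time degeneration of this flow with closed domain or closed target. The related works [KRT, LLZ, RSW, RW] treat tori or other flows.

**New results.**

**Theorem A.** *Let $M$ be a closed surface of genus at least two, or a cylinder. Let $N$ be complete with sectional curvature at most $\bar K$. Given $E_0,c_0,\delta>0$, there is $\bar\ell>0$, depending only on these numbers, $\bar K$, $\eta$ and the genus (or the parameter of the cylinder flow), with the following property.*

*Let $(u,g)$ be a weak solution on a maximal interval $[0,T)$, with energy at most $E_0$ and satisfying the energy inequality, as in [RR, Theorem 1.1]. Let $T_1<T$ and $\varepsilon_1>0$. Suppose that on $[T_1,T)$ the simple closed geodesic in some fixed homotopy class satisfies $\ell\le\bar\ell$, and that*
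$$\mathscr L\ge c_0\Lambda(\ell)\quad\text{whenever }\|\tau_g(u)\|_{L^2}\le\varepsilon_1 .$$
*Then $T<\infty$ in each of the following cases.*

*(a) $\Lambda(\ell)=\ell^{-1/4}|\log\ell|^{-1/2}$, $M$ is closed, and the solution is smooth away from finitely many times.*

*(b) $\Lambda(\ell)=\ell^{-1/4}|\log\ell|^{1/4+\delta}$.*

The smoothness required in (a) holds for the solutions of [R]. Part (b) has the full generality of [RR, Theorem 1.1]. I do not prove that the rate in (a) is optimal.

**Theorem B.** *There is a smooth metric on $N=T^2\times\mathbb{RP}^2$ with the following property. For every closed oriented $M$ of genus at least two and every $\eta>0$, there is a smooth solution on an interval $[0,T)$, $T<\infty$, such that the length of exactly one simple closed geodesic tends to zero as $t\uparrow T$. On its collar,*
$$\sup_{t<T}\mathscr L(t)<\infty .$$

In Theorem B, a bubble at the centre of the collar slides down a spiral of shrinking radius in $T^2$. Its rapid rotation shakes the adjacent necks, and the resulting oscillations pinch the collar without accumulating length.

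Several ingredients come from earlier work:

* warped products with an infinitely flat warping function, from [T2] and [RR];
* the weight $\rho^{-2}$, from [RT2];
* the parabolic inequality for the angular energy, from [LW];
* the control of antiholomorphic energy by tension, from [T1];
* the use of the stress-energy tensor in localised energy identities, as in [SW].

## 2. Collar estimates

Throughout, $\ell$ is small. Put $\lambda=\ell/2\pi$ and $f=\log(1/\lambda)$. The collar metric is $\rho^2(ds^2+d\theta^2)$ with $\rho=\lambda/\cos\lambda s$. We also use the coordinate $x=\lambda\tan\lambda s$, for which
$$\rho^2=x^2+\lambda^2,\qquad dx=\rho^2ds,\qquad g=\rho^{-2}dx^2+\rho^2d\theta^2,\qquad dv_g=dx\,d\theta .$$
Note that $|\partial_s\log\rho|\le\rho$. On a closed surface the collar ends at $|x|\approx1/\pi$.

We identify sets of values of $s$ or $x$ with unions of circles, and $|I|$ denotes measure in $s$. The derivative $u_t$ is taken at a fixed point of $M$. Functions of $(x,t)$ are differentiated at fixed $x$.

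Let $\nu$ be the energy measure. Put $\mathcal T=\|\tau_g(u)\|_{L^2}$ and $\mathcal D=\mathcal T+\|\partial_tg\|_{L^2}$, so that $\int\mathcal D^2dt<\infty$. Define
$$\vartheta=\int_{S^1}|u_\theta|^2,\qquad \Omega=\int_{S^1}\big(|u_s|^2-|u_\theta|^2-2i\langle u_s,u_\theta\rangle\big),\qquad\psi=\operatorname{Re}\Omega .$$
Then $d\nu=(\frac12\psi+\vartheta)\,ds$, $\psi\ge-\vartheta$ and $|\Omega|\le\psi+2\vartheta$. Integration by parts gives
$$\Omega_x=2\int_{S^1}\langle\tau_g(u),u_s-iu_\theta\rangle,\qquad\text{so}\qquad\int\rho^{-1}|\Omega_s|\,ds\le C\mathcal T.\tag{2.1}$$

We quote three facts.

1. On closed surfaces, $P_g$ is bounded on $L^1$ uniformly in $g$ [RT2, §4]. Hence $\|\partial_tg\|_{L^1}\le C$.

2. By [RT2, Lemma 2.3], with $\kappa=\eta^2/8\pi^2$,
$$\dot f=\kappa\lambda\int\psi\rho^{-2}ds+O(\lambda).\tag{2.2}$$

3. Let $\mathcal A$ be the set of $s$ with $|s|\ge X-1$ or $\nu([s-1,s+1])\ge\varepsilon_0(\bar K)$. By [RR, Lemma 2.3 and the estimate following it], if $\operatorname{dist}(s,\mathcal A)\ge1$ then
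$$\vartheta(s)\le Ce^{-\operatorname{dist}(s,\mathcal A)}+C\rho^2j(s),\qquad j(s)=\int_{\mathcal C}e^{-|s-s'|/3}|\tau_g(u)|^2dv_g(s',\theta).\tag{2.3}$$

Note that $\sup j+\int j\,ds\le C\mathcal T^2$. The energy bound gives $|\{\operatorname{dist}(\cdot,\mathcal A)\le r\}|\le Cr$ for $r\ge1$. As explained in [RR, §2], (2.1)–(2.3) also hold at almost every time for weak solutions, including on cylinders.

**Lemma 2.1.** *Put $\mu=\lambda\int|\Omega|\rho^{-2}ds$, and let $\mathscr L(I)$ be the contribution of $I$ to $\mathscr L$. Then*
$$\mathscr L(I)\le C|I|^{1/2},\qquad \mathscr L(I)\le\int_I\psi_+^{1/2}ds+C(1+\mathcal T),\tag{2.4}$$
$$\mathscr L(|x|\ge r)\le Cr^{-1/2},\qquad\mathscr L(|x|\le r)\le(2r\mu/\lambda)^{1/2}+C(1+\mathcal T),\tag{2.5}$$
$$|\dot f-\kappa\mu|\le Cf(1+\mathcal T).\tag{2.6}$$

*Proof.* The energy bound and (2.3) give $\int\vartheta^{1/2}ds\le C(1+\mathcal T)$. Cauchy–Schwarz now gives (2.4) and (2.5).

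For (2.6) we must bound $\lambda\int n\rho^{-2}ds$, where $n=|\Omega|-\psi\in[0,2\vartheta]$. This is at most $C/\lambda$, so we may assume $\lambda\mathcal T\le1$. The region $\rho\ge\lambda^{1/2}$ contributes at most $C$. The set $\mathcal B=\{\operatorname{dist}(\cdot,\mathcal A)\ge4f\}$ contributes at most $C\lambda(1+\mathcal T^2)$.

The remaining set has measure at most $Cf$. Each of its points is within distance $Cf$ of $\mathcal B$, and $\rho$ changes by a bounded factor over this distance. So (2.1) and (2.3) give $n\le C(\lambda^4+\rho^2\mathcal T^2+\rho\mathcal T)$ there, which proves (2.6). ∎

We write $O(\rho^\infty)$ for a quantity which, together with each spatial derivative, is $O(\rho^n)$ for every $n$.

**Lemma 2.2.** *Let $M$ be closed and the solution smooth. On $\{|x|\le1/10\}$,*
$$\partial_tg=\operatorname{Re}\big(b\,(ds+i\,d\theta)^2\big)+O(\rho^\infty),\qquad \operatorname{Re}b=2\lambda^2\dot f,\qquad|b|\le C\lambda^{3/2}\mathcal D,$$
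*for some $b=b(t)\in\mathbb C$. In particular $|\dot f|\le C\lambda^{-1/2}\mathcal D$.*

*The velocity $Y=(\partial_tx,\partial_t\theta)$ of the collar coordinates satisfies $Y^x=O(\rho^\infty)$. If $b$ is real, the origin of $\theta$ can be chosen so that also $Y^\theta=O(\rho^\infty)$.*

*Proof.* Let $b$ be the zeroth Fourier coefficient of the holomorphic differential whose real part is $\partial_tg$. By the $L^1$ bound, the other modes sum to $O(e^{|s|-X})=O(e^{-c/\rho})$, with derivatives. Orthogonality of the modes and $\int\rho^{-2}ds\ge c\lambda^{-3}$ give the bound on $|b|$. The first variation of length gives $\operatorname{Re}b=-2\lambda\dot\lambda$.

Differentiating $g=\rho^{-2}dx^2+\rho^2d\theta^2$ gives $\partial_tg=\operatorname{Re}b\,(ds^2-d\theta^2)+L_Yg$. Hence $A=L_Yg$ equals $-2\operatorname{Im}b\,ds\,d\theta+O(\rho^\infty)$. Its components are
$$A_{xx}=2\rho^{-1}\partial_x(Y^x/\rho),\quad A_{x\theta}=\rho^{-2}\partial_\theta Y^x+\rho^2\partial_xY^\theta,\quad A_{\theta\theta}=2xY^x+2\rho^2\partial_\theta Y^\theta .$$
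On $x=0$ we obtain
$$(\lambda^{-2}\partial_\theta^2-1)Y^x=\partial_\theta A_{x\theta}-\tfrac12\partial_xA_{\theta\theta}=O(\lambda^\infty).$$
The maximum principle bounds $Y^x$ on this circle, and integrating $A_{xx}$ bounds it elsewhere. If $b$ is real, normalise $Y^\theta(0,\cdot)$ to have mean zero, and integrate first $A_{\theta\theta}$ and then $A_{x\theta}$. ∎

Consequently, for Lipschitz $\phi(x,t)$ supported in $|x|\le1/10$, with $\phi_{xx}$ a measure,
$$\begin{aligned}\frac d{dt}\int\phi\,d\nu={}&\int\phi_t\,d\nu-\int\phi|u_t|^2dv_g+\frac12\int\psi\,\phi_{xx}\,dx\\&-\frac12\int\phi\operatorname{Re}(\bar b\,\Omega)\rho^{-2}ds+\int(|\phi|+|\phi_x|)\,O(\rho^\infty)\,d\nu .\end{aligned}\tag{2.7}$$
We call the last three terms the *flux*, the *metric term* and the *remainder*. The flux arises as $-\int\phi_x\langle u_t,u_s\rangle dv_g$ and has been rewritten using (2.1).

## 3. Proof of Theorem A

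Suppose that $T=\infty$. We may assume $\varepsilon_1\le1$. Call a time *good* if $\mathcal T\le\varepsilon_1$. The other times form a set of finite measure.

**Part (b).** At a good time, apply (2.5) with $r$ a large multiple of $\mathscr L^{-2}$. This gives $\mu\ge c\lambda\mathscr L^4\ge cf^{1+4\delta}$. For small $\bar\ell$, (2.6) then gives $\frac d{dt}f^{-4\delta}\le-c$. At the other times it gives $\frac d{dt}f^{-4\delta}\le C(\varepsilon_1)\mathcal T^2$. Integration contradicts $f^{-4\delta}>0$. ∎

For **part (a)** we work after the last singular time.

### Step 1. A correction of $f$

The error in (2.6) is too large for part (a). We reduce it by a one-dimensional balayage of the energy.

On $[-\frac1{10},\frac1{10}]$ define the measure $d\beta=\rho^{1/4}ds$, and choose $G(x)$ with $G''dx=d\beta-d\nu$. Let $G_*$ be the convex envelope of $G$, and let $\mathcal O=\{G>G_*\}$.

Put $\gamma=\lambda\rho^{-4}$. For an open subset $\mathcal O'$ of the interval, let $\phi_{\mathcal O'}$ be the continuous function with $\phi''=-\gamma$ on $\mathcal O'$ and $\phi=0$ elsewhere. On each component of $\mathcal O'$,
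$$\int\phi_{\mathcal O'}\,d(\nu-\beta)=\int\gamma\,(G-\text{chord of }G)\,dx\le\int\gamma\,(G-G_*)\,dx,$$
with equality for the components of $\mathcal O$. Hence
$$\mathcal W(t)=\max_{\mathcal O'}\int\phi_{\mathcal O'}\,d(\nu-\beta)$$
is attained at $\phi=\phi_{\mathcal O}$. As a maximum of locally uniformly Lipschitz functions, $\mathcal W$ is locally Lipschitz. At almost every time its derivative can be computed with $\mathcal O$ frozen.

On each component of $\mathcal O$ we have $\int G''dx\le0$, so $\beta(\mathcal O)\le E_0$. Since $|d\log\rho|\le d\beta$, the function $\rho$ varies by a bounded factor on each component, and the component has $s$-length at most $C\rho^{-1/4}$. Therefore
$$|\mathcal O|\le C\lambda^{-1/4},\qquad0\le\phi\le C\lambda\rho^{-1/2},\qquad|\phi_x|\le C\lambda\rho^{-9/4},\qquad0\le\mathcal W\le C\lambda^{1/2}.$$
With $\mathcal O$ frozen, $|\phi_t|\le3|\dot f|\phi$. So (2.7) and Lemma 2.2 give
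$$\dot{\mathcal W}=\tfrac12\int\psi\phi_{xx}\,dx+O(\lambda+\mathcal D+\mathcal D^2).$$
By (2.2), the function $F=f+2\kappa\mathcal W$ satisfies
$$\dot F=\kappa\int\psi\,d\mathfrak m+O(\lambda+\mathcal D+\mathcal D^2),\qquad d\mathfrak m=(\gamma+\phi_{xx})\,dx .$$
The positive measure $\mathfrak m$ on the collar is obtained from $\gamma\,dx$ by moving the mass of each component of $\mathcal O$ to its endpoints.

We next bound $\int\psi_-\,d\mathfrak m$. Let $z\notin\mathcal O$ satisfy $\rho(z)\le\rho_0$, where $\rho_0$ is a small constant. The graph of $G$ lies above its tangent at $z$. Taylor's formula therefore gives $\nu([z,z+r])\le2\beta([z,z+2r])$, and likewise to the left of $z$.

Taking $r=c\rho(z)^{7/4}$ shows that the $s$-distance from $z$ to $\mathcal A$ is at least $c'\rho(z)^{-1/4}$. By (2.3), $\psi_-\le C(\rho^4+\rho^2j)$ at $z$. Now $\int\rho^4d\mathfrak m\le C\lambda$. A unit $s$-interval has $\mathfrak m$-mass at most $C\lambda\rho^{-9/4}$, so $\int\rho^2j\,d\mathfrak m\le C\mathcal T^2$.

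The region $\rho\ge\rho_0$ has $\mathfrak m$-mass at most $C\lambda$, and there $|\psi|\le C(1+\mathcal T)$ by (2.1) and the energy bound. Thus
$$\dot F\ge\kappa\tilde\mu-C(\lambda+\mathcal D+\mathcal D^2),\qquad\tilde\mu=\lambda\int_{\mathcal C\setminus\mathcal O}\psi_+\rho^{-2}ds.\tag{3.1}$$

### Step 2. Growth of $f$

The set $\{\rho\le2\lambda\}\setminus\mathcal O$ has measure at least $1/\lambda$, so it contains a point with $\psi_+\le C\lambda^2\tilde\mu$. By (2.1), $\psi_+\le C(\lambda^2\tilde\mu+\rho\mathcal T)$ everywhere.

Apply the first estimate of (2.4) on $\mathcal O$ and the second off $\mathcal O$. Use the pointwise bound where $\rho\ge\lambda^{1/2}$, and Cauchy–Schwarz where $\rho\le\lambda^{1/2}$. At good times this yields
$$c/f\le\lambda^{1/2}\mathscr L^2\le C(\tilde\mu+\mathcal T+\lambda^{1/4}).$$

Fix $\bar\ell$ so small that the last term, and the term $C\lambda$ in (3.1), can be absorbed. From now on constants may depend on the solution and on $\varepsilon_1$. Since $\mathcal D\ge\varepsilon_1$ at the other times, $\dot F\ge c/F-C(\mathcal D+\mathcal D^2)$ almost everywhere. Hence
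$$\tfrac d{dt}\log F\ge cF^{-2}-C\mathcal D^2.$$
With this $C$, put $h=F\exp(-C\int_t^\infty\mathcal D^2)$. For large $t$,
$$h\dot h\ge c,\qquad h\ge c\sqrt t,\qquad h/f\to1.\tag{3.2}$$
So every positive power of $\lambda$ is integrable in time. Multiplying (2.6) by $\lambda^\epsilon$ gives
$$\int^\infty\lambda^\epsilon(1+\mu)\,dt<\infty\qquad\text{for every }\epsilon>0.\tag{3.3}$$

### Step 3. A region without bubbles

Put $\xi=\log(1/|x|)$. We claim that
$$\nu\{a\le\xi/h\le a'\}\to0\quad\text{as }t\to\infty,\qquad\text{whenever }0<a<a'<3/2.\tag{3.4}$$

Let $\chi$ be smooth, non-decreasing and zero near $0$, with $\chi'$ compactly supported in either $(0,1)$ or $(\frac12,\frac32)$. Apply (2.7) to $\phi=\chi(\xi/h)$. The first term is at most $-c(\dot h/h)\int\chi'd\nu$, and the remainder is $O(\lambda)$. The metric term is at most $C\mathcal D\lambda^{1/2}\mu$. This is integrable, because $\lambda^{1/2}\mu\in L^2(dt)$ by (2.6) and Lemma 2.2.

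If $\operatorname{supp}\chi'\subset(0,1)$, then $\rho|\phi_x|\le2\chi'/h$. The flux is then at most $C\mathcal Th^{-1}(\int\chi'd\nu)^{1/2}$. By (3.2), half of the first term absorbs it, up to an error $C\mathcal T^2$.

If $\operatorname{supp}\chi'\subset(\frac12,\frac32)$, then $\rho^4|\phi_{xx}|\le C(x^2+\lambda^4x^{-2})\le\lambda^{1+\epsilon}$ on its support, for some $\epsilon>0$. The flux is then at most $\lambda^\epsilon\mu$, which is integrable.

In both cases $\int\chi(\xi/h)\,d\nu$ converges as $t\to\infty$, and
$$\int^\infty\Big(\int\chi'(\xi/h)\,d\nu\Big)\,d\log h<\infty .$$
A non-negative bump function supported in one of the two intervals is both a difference of two such $\chi$ and the derivative of one. Its $\nu$-integral therefore converges, and the limit is zero. This proves (3.4).

Let $\Sigma=\{0.1\le\xi/h\le1.3\}$. By (3.4) with $a=0.05$ and $a'=1.4$, we have $\operatorname{dist}(\Sigma,\mathcal A)\ge4f$ for large $t$. Hence
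$$\int_\Sigma\vartheta\rho^{-2}ds\le C(1+\mathcal T^2).\tag{3.5}$$

### Step 4. A weighted energy bound

Let $\chi$ now be a smooth function which rises from $0$ to $1$ on $[0.1,0.2]$, falls back to $0$ on $[1.2,1.3]$, and is otherwise constant. Apply (2.7) to
$$\phi=\chi(\xi/h)\,|x|^{1.9}\rho^{-2}.$$
The remainder is $O(\lambda)$. The time derivative of $\chi(\xi/h)$ is non-positive on the first transition region. On the second it contributes at most $Ce^{-h/5}\dot h$.

The time derivative of $\rho^{-2}$ is $\rho^{-4}\operatorname{Re}b$. Its contribution and the metric term add up to
$$\int\phi\rho^{-2}\big(\vartheta\operatorname{Re}b-\tfrac12\operatorname{Im}b\,\operatorname{Im}\Omega\big)ds\le C|b|\sup\frac\phi\rho\,\Big(\int_\Sigma\vartheta\rho^{-2}ds\Big)^{1/2}\le C\mathcal D(1+\mathcal T).$$

By $|u_t-u_s/(2x)|^2\ge0$ and (2.1), the dissipation term and the flux together are at most
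$$\int\Big(q\psi+\frac{\phi\,\vartheta}{4x^2}\Big)dx,\qquad q=\frac12\phi_{xx}+\frac12\Big(\frac\phi x\Big)_x+\frac\phi{4x^2}.$$
Here $|q|+\phi x^{-2}\le C|x|^{-0.1}\rho^{-2}$. On $\{0.2\le\xi/h\le0.6\}$ we have
$$q=\big(\tfrac1{200}-\tfrac14+o(1)\big)|x|^{-2.1}<0,$$
so $q\psi\le|q|\vartheta$ there. By (3.5), the terms containing $\vartheta$ total at most $C(1+\mathcal T^2)$.

On $\{0.1\le\xi/h\le0.2\}$, the term $q\psi$ contributes at most $Ce^{h/50}$. On $\{0.6\le\xi/h\le1.3\}$ we have $\rho^2|x|^{-0.1}\le2e^{-1.07h}$, so it contributes at most $C\lambda^{1/20}\mu$.

Integrating in time and using (3.2) and (3.3), we get for large $t$
$$\int_{\{\lambda\le|x|\le\lambda^{1/4}\}}|x|^{-0.1}d\nu\le Cte^{h/50}\le\lambda^{-1/40}.$$

### Step 5. Conclusion

Put $r=\lambda^{1/2+1/80}$. By Step 4 and Cauchy–Schwarz,
$$\mathscr L(r\le|x|\le\lambda^{1/4})^2\le C\lambda^{-1/40}r^{-0.9}\le C\lambda^{-1/2+1/80}.$$
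Use (2.5) on the other two regions. At all large good times we obtain
$$c/f\le\lambda^{1/2}\mathscr L^2\le C\lambda^{1/80}(1+\mu).$$
The good times have infinite measure, so this contradicts (3.3). ∎

## 4. Proof of Theorem B

### 4.1 The construction

**The target.** In polar coordinates $(R,\varphi)$ on $\mathbb R^2$, put $k=R^{-1/2}$ and $\Theta=\varphi-k^{11}$. Fix a smooth function $V\ge0$ on $T^2=\mathbb R^2/(10\mathbb Z)^2$ with
$$V=e^{-k}\big(1+k\sin^2(\Theta/2)\big)\qquad\text{for }0<R\le1 .$$
It vanishes to infinite order at the origin. For large $k$,
$$|DV|+|D^2V|\le k^CV,\qquad|DV|\ge ck^{-8}V,\tag{4.1}$$
$$|DV|\ge V\quad\text{if }|\Theta|\le\pi/2\text{ and }V\ge2e^{-k}.\tag{4.2}$$
The lower bound in (4.1) follows by differentiating along the curves $\Theta=\text{const}$, which have speed $O(k^8)$ in the parameter $k$. For (4.2), differentiate in $\varphi$.

Give $N$ the metric $|dv|^2+(1+V(v))g_{\mathbb{RP}^2}$, where $g_{\mathbb{RP}^2}$ has curvature one. In conformal coordinates, with $e(w)=\frac12|\nabla w|^2$, the map $u=(v,w)$ evolves by
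$$\rho^2v_t=\Delta v-DV(v)e(w),\qquad\rho^2w_t=\tau(w)+\nabla\log(1+V(v))\cdot\nabla w.\tag{4.3}$$

**The domain.** Let $n\ge2$ be the desired genus. The curve $z_2^2=z_1^{2n}+1$ has genus $n-1$. Use $z_2$ as a local coordinate $z_\pm$ at the two points $(e^{\pm i\pi/2n},0)$, and attach a handle by the identification $z_+z_-=\epsilon>0$.

Complex conjugation and $z_2\mapsto-z_2$ descend to isometries of the resulting hyperbolic surface. The first fixes the circle $\sigma=\{|z_+|=\sqrt\epsilon\}$, which is therefore a geodesic. On its collar the two isometries act by $s\mapsto-s$ and $\theta\mapsto\theta+\pi$. As $\epsilon\to0$, the length of $\sigma$ tends to zero, while all other simple closed geodesics have length bounded below.

**The initial data.** Take $k_0$ large, and choose $\epsilon$ so that $\lambda_0=k_0^{-12}e^{-k_0}$. Write $f_0=\log(1/\lambda_0)$. Let $v_0$ be the constant map to the point $k=k_0$, $\Theta=0$. Put
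$$w_0=[\operatorname{sech}s\cos\theta,\ \operatorname{sech}s\sin\theta,\ -\tanh s]\qquad\text{for }|s|\le1/\lambda_0.$$
Cut this off symmetrically to $[0,0,1]$ over the next unit of $s$, and extend it by that constant.

Below, constants are independent of $k_0$, and $o(1)$ refers to $k_0\to\infty$. The initial energy is $4\pi+o(1)$.

By uniqueness [R], the flow keeps the symmetries. While it is smooth, $v$ lifts to $\mathbb R^2$ and is invariant, and $w|_{\mathcal C}$ lifts to $(w',w_3)\in S^2$ with
$$w(-s,\theta)=(w',-w_3)(s,\theta),\qquad w(s,\theta+\pi)=(-w',w_3)(s,\theta).$$
In particular $w(0,\cdot)$ is a degree one map to the equator. Also $b$ is real, so $Y=O(\rho^\infty)$.

A bar denotes the mean over $\theta$. Put
$$J=\langle w,w_s\times w_\theta\rangle,\qquad\alpha=w_s+w\times w_\theta,\qquad\text{so that}\quad e(w)=J+\tfrac12|\alpha|^2 .$$

### 4.2 The bubble stays at the centre

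**Lemma 4.1.** *Suppose that the solution is smooth on $[0,t_1]$, where $t_1\le1$, and that $f\ge f_0/2$ there. Then on this interval all other simple closed geodesics have length at least $c$, we have $|du|_g\le C$ off $\mathcal C$, and $\int_{\mathcal C}J=4\pi+o(1)$. In the coordinates $(s,\theta)$ on $\mathcal C$,*
$$|\nabla^iu|\le C_i\quad(i\ge1),\qquad|\nabla(v-\bar v)|+|\nabla w|\le C(e^{-|s|/8}+\rho^{10}).\tag{4.4}$$

*Proof.* **Energy.** Given $1\le S\le X$, choose $s\in[0,S]$ with $\vartheta(s)\le C/S$. Capping off the loop $w(s,\cdot)$ with area $O(1/S)$ produces a disc spanning the equator. By reflection,
$$\int_{[-s,s]\times S^1}J\in4\pi+8\pi\mathbb Z+O(1/S).$$
Since $|J|\le e(w)$, it follows that
$$\nu(M\setminus\{|s|\le S\})\le C/S+o(1).\tag{4.5}$$

Taking $S=X$ and using continuity in time gives $\int_{\mathcal C}J=4\pi+o(1)$. So the non-negative function $e(u)-J$ has integral $o(1)$ over $\mathcal C$, and $\int_0^{t_1}\mathcal D^2dt=o(1)$. By Lemma 2.2, every short geodesic satisfies $|\frac d{dt}\sqrt\ell|\le C\mathcal D$. Hence no other geodesic becomes short.

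**Regularity.** A coordinate disc of radius at most one in $\mathcal C$ is disjoint from its half-turn image, so it has energy less than $3\pi$. By the Courant–Lebesgue lemma, any disc of small radius $r$ lies in a disc of radius at most $\sqrt r$ on which $\int J\in4\pi\mathbb Z+O(1/|\log r|)$. The integer must be zero. So the disc has energy $O(1/|\log r|)+o(1)$.

Together with (4.5), this makes the energy uniformly small on all balls whose radius is a small fixed multiple of the injectivity radius.

By (2.2), $|\dot\lambda|\le C$. Lemma 2.2 and the $L^1$ bound then show that, after parabolic rescaling by the injectivity radius, $\partial_tg$ and its spatial derivatives are uniformly bounded. Standard small-energy regularity (see [S, R]) gives the derivative bounds. They hold down to $t=0$ because the initial data satisfy them.

**Decay.** By (4.5) and interpolation, $|\nabla u|$ is as small as we wish on $\{|s|\ge S_0,\ \rho\le\rho_0\}$, for suitable constants $S_0,\rho_0$. Differentiating the equation in $\theta$ gives
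$$(\rho^2\partial_t-\partial_s^2)\vartheta\le-2\int_{S^1}|\nabla_\theta u_\theta|^2+C\sup_\theta|\nabla u|^2\,\vartheta+C\rho^{40}.$$
Wirtinger's inequality in an isometric embedding of $N$ gives $\vartheta\le\int|\nabla_\theta u_\theta|^2+C\sup_\theta|\nabla u|^2\vartheta$. So on this region $L\vartheta\le C\rho^{40}$, where $L=\rho^2\partial_t-\partial_s^2+1$.

For small $\rho_0$ we have $L\rho^{40}\ge\frac12\rho^{40}$. Since $|\partial_ts|\le C|s|/\lambda$, the function $Le^{-|s|/2}$ is non-negative for $0<|s|\le\lambda^{-1/2}$ and is $o(\lambda^{40})$ for larger $|s|$. The maximum principle gives $\vartheta\le C(e^{-|s|/2}+\rho^{40})$.

Both $v-\bar v$ and $w'$ have mean zero on circles, so they are $O(\vartheta^{1/2})$. Interpolation with the $C^2$ bound, together with $|w|=1$, proves (4.4). ∎

### 4.3 Reduction to differential inequalities

Fix a smooth even cut-off $\zeta(x)$, supported in $|x|<1/10$ and equal to one for $|x|\le1/20$. Put $\phi=\zeta^2\lambda^2\rho^{-2}$ and $p(t)=\bar v(0,t)$. From now on $k$ and $\Theta$ are evaluated at $p$, with $\Theta$ continuous in time. Define
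$$Z=\frac1\lambda\Big(\int\phi\,d\nu-4\pi\Big),\qquad d=\frac1\lambda\int\phi|u_t|^2dv_g,\qquad m=1+2\pi\lambda\int\zeta^2|\bar v_x|^2dx,$$
$$U=V(p)/\lambda,\qquad K=|DV(p)|/\lambda,\qquad\mathsf e=1+\lambda^{1/3}\sqrt d .$$

We assume that on $[0,t_1]$, where $t_1\le1$, the solution is smooth and
$$f\ge f_0/2,\qquad f^{11}\le Z\le f^{13},\qquad f/2\le k\le2f,\qquad|\Theta|\le\pi/2.\tag{H}$$
These inequalities are strict at $t=0$, where $Z=4\pi k_0^{12}+o(1)$.

**Lemma 4.2.** *Under (H) there are functions $B(t)\in[0,1]$ and $Q(t)=O(\sqrt m)$ such that:*

* *(i) $-C\le Z-4\pi U-m/2\le C\mathsf e$;*
* *(ii) $\dot f=\kappa m+O(\mathsf e)$;*
* *(iii) $\dot Z\le-d/2+\kappa m(Z-m)+CZ$;*
* *(iv) $K^2\le C(m+\sqrt{md})$;*
* *(v) $\dot B\le-m/8+Cf^{-2}K+C\mathsf e$;*
* *(vi) $|\frac d{dt}(k^7+Q)|\le C(\sqrt{md}+m^{3/2})$.*

*Proof.* Call $\mathcal K=\{|s|\le80f\}=\{|x|\le x_c\}$ the *core*. Here $x_c$ is comparable to $f\lambda^2$. Outside the core, the second bound in (4.4) is $O(\rho^{10})$. Capping off the boundary loops gives $\int_{\mathcal K}J=4\pi+O(\lambda^{20})$.

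**(i)** On the core, $\phi=1-O(\lambda^2s^2)$. So (4.4) gives
$$\lambda Z=\frac\lambda2(m-1)+\int_{\mathcal K}\phi V(v)e(w)+\frac12\int_{\mathcal K}\big(\phi|\nabla(v-\bar v)|^2+|\alpha|^2\big)+O(\lambda^2).\tag{4.6}$$
The three main terms are non-negative, so each is $O(\lambda f^{13})$. Interpolation with (4.4) gives
$$|\nabla v|+|v-p|+|\alpha|\le\lambda^{1/5}\quad\text{on }\mathcal K.\tag{4.7}$$

By (4.1), $V(v)=(1+O(\lambda^{1/6}))V(p)$ on $\mathcal K$. Hence $U\le Cf^{13}$, and the second term of (4.6) equals $\lambda(4\pi U+O(1))$. This gives the lower bound in (i), and in particular $m\le CZ$. By (4.1) we also have $K\le f^C$, and $DV(v)=DV(p)+O(\lambda)$ on $\mathcal K$.

Equation (4.3) now yields
$$\int_{\mathcal K}|\Delta v|^2+|\tau(w)|^2\le C\lambda^3d+\lambda^2f^C.\tag{4.8}$$
Testing $\Delta v$ with $v-\bar v$ bounds $\int_{\mathcal K}|\nabla(v-\bar v)|^2$ by a multiple of the right side.

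To treat $\alpha$, use the covariant identities $\tau(w)=\nabla_s\alpha-w\times\nabla_\theta\alpha$ and $[\nabla_s,\nabla_\theta]\alpha=-J\,w\times\alpha$. They give
$$\int_{\mathcal K}|\tau(w)|^2=\int_{\mathcal K}\Big(|\nabla\alpha|^2+e(w)|\alpha|^2-\tfrac12|\alpha|^4\Big)+O(\lambda^{10}).$$
Write $\alpha=(\alpha',\alpha_3)$. By symmetry, $\alpha'$ and $\alpha_3w'$ have mean zero on circles. Also $\alpha_3^2=|\alpha_3w'|^2+(\alpha'\cdot w')^2$. So Wirtinger's inequality gives
$$\int_{S^1}|\alpha|^2\le C\int_{S^1}\big(|\nabla\alpha|^2+e(w)|\alpha|^2\big).$$
The quartic term is absorbed using (4.7).

Thus the third term of (4.6), divided by $\lambda$, is at most $C\min(1+\lambda^2d,f^{13})\le C\mathsf e$. This proves (i).

**(ii)** Since $\bar v_s(0)=0$, (4.8) gives $|\bar v_s|\le f^C(\lambda+\lambda^{3/2}\sqrt d)$ on $\mathcal K$. By (2.1), $\psi$ oscillates on $\mathcal K$ by at most $C\lambda^{3/2}\sqrt d$. Off $\mathcal K$ we have $\psi=2\pi|\bar v_s|^2+O(\rho^{20})$. With (4.7), these facts give
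$$|\psi|+|\bar v_s|^2\le f^C(\lambda^{6/5}+\lambda^{3/2}\sqrt d)\quad\text{on }\mathcal K.$$
So both $\lambda\int\psi\rho^{-2}ds$ and $\lambda^{-1}\int\phi\psi\,ds$ equal $m+O(\mathsf e)$. Now (2.2) gives (ii).

**(iii)** We have $\phi_t=-2\dot f\phi x^2\rho^{-2}$. In (2.7), the first term and the metric term therefore add up to
$$-\dot f\int\phi\,(\psi+2x^2\rho^{-2}\vartheta)\,ds=-\lambda\dot f\,(m+O(\mathsf e)).$$
By (4.4) and $|x|\rho^{-2}\le|s|$, the flux is at most
$$\tfrac14\lambda d+C\lambda^2\int x^2\rho^{-4}|u_s|^2ds\,d\theta\le\tfrac14\lambda d+C\lambda m.$$
The remainder is $O(\lambda^2)$. Hence
$$\dot Z\le-\tfrac34d+\dot f\,(Z-m+O(\mathsf e))+Cm.$$
Insert (ii). The resulting error is $O(\mathsf eZ+\mathsf e^2)$, which is at most $d/4+CZ$.

**(iv)** Averaging (4.3), and using $Y=O(\rho^\infty)$ and (4.4), gives for $|x|\le1/10$
$$\bar v_t=(\rho^2\bar v_x)_x-H,\qquad |H|+|xH_x|\le C\rho^7\ \text{ off }\mathcal K,\tag{4.9}$$
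where
$$\int_{-x_c}^{x_c}H\,dx=2DV(p)+O(\lambda),\qquad\int_{-x_c}^{x_c}|H|\,dx\le C\lambda(K+1).$$
Moreover $\int_{-\lambda}^\lambda|\bar v_t|^2dx\le C\lambda(1+d)$.

The function $P=\rho^2\bar v_x$ is odd. Integrating (4.9) over the core gives $P(x_c)=DV(p)+O(\lambda\mathsf e)$. With norms in $L^2(x_c,\lambda)$,
$$|P(x_c)|^2\le C\lambda^{-1}\|P\|^2+C\|P\|\|P_x\|\le C\lambda^2(m+\sqrt{md}).$$
This proves (iv) if $\mathsf e\le2$. Otherwise $d\ge\lambda^{-2/3}$, and (iv) follows from $K\le f^C$.

**(v)** Off the core, $(\partial_t-\Delta_g)|v|^2\le C|v|^2$, because $|dw|_g\le C$ and $|DV(v)|\le C|v|$. On the core and at $t=0$ we have $|v|\le Cf_0^{-2}$. By the maximum principle, $\sup|v|=o(1)$.

Put $B=\frac12\int\zeta^2\lambda\rho^{-2}|\bar v|^2dx$. Since $\int\lambda\rho^{-2}dx\le\pi$, we have $B=o(1)$. Test (4.9) with $\zeta^2\lambda\rho^{-2}\bar v$, and use $|\bar v|\le Cf^{-2}$ on the core. This gives
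$$\dot B\le-\frac{m-1}{2\pi}+C\sqrt m+C|\dot f|B+Cf^{-2}K+C.$$
Together with (ii), this implies (v).

**(vi)** We measure the area swept out by $p$. Let $a$ be smooth and $2\pi$-periodic, with $a(\Theta)=\Theta$ for $|\Theta|\le\pi/2$. On the punctured unit disc consider
$$\omega=R^2d\varphi+2R\,a(\Theta)\,dR .$$
Then $|\omega|\le CR$, and $d\omega=2(1-a')R\,dR\wedge d\varphi$ is bounded. Cut $\omega$ off radially near the origin, away from the compact curve $p([0,t_1])$. Both bounds persist with uniform constants. Along $p$,
$$\omega(\dot p)=\tfrac d{dt}\big(\tfrac{11}7k^7+R^2\Theta\big).$$

Put $Q_0=\int_0^\lambda(1-x/\lambda)\,\omega(\bar v_x)\,dx$, so that $Q_0=O(\sqrt m)$. The identity $\partial_t[\omega(\bar v_x)]-\partial_x[\omega(\bar v_t)]=d\omega(\bar v_t,\bar v_x)$ gives
$$|\dot Q_0+\omega(\dot p)|\le C\int_0^\lambda\big(|\bar v_t||\bar v_x|+\lambda^{-1}|\bar v_t|+|\dot f||\bar v_x|\big)dx\le C(\sqrt{md}+m^{3/2}).$$
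Take $Q=\frac7{11}(Q_0+R^2\Theta)$. ∎

### 4.4 The collar pinches in finite time

Continue to assume (H), and put
$$y=\sqrt Z,\qquad\Gamma=\frac dZ+m,\qquad h=f_0+\kappa\int_0^tm .$$
Since $m\le CZ$, parts (iv) and (vi) give
$$K^2+\big|\tfrac d{dt}(k^7+Q)\big|\le Cy\Gamma.\tag{4.10}$$
By (ii) and (iii), $\frac d{dt}(\lambda^{2/3}Z)\le C-\frac14\lambda^{2/3}d$. Thus $\int_0^{t_1}\mathsf e\,dt\le C$, and (ii) gives
$$|h-f|\le C.\tag{4.11}$$

**An upper bound for $Z$.** By (iii) and (v),
$$\tfrac d{dt}(\log Z+16\kappa B)\le-c\Gamma+Cf^{-2}K+C.$$
If $\Gamma\ge y$, then $K\le C\Gamma$ by (4.10). If $\Gamma\le y$, then $m\le y$ and $\mathsf e\le2$, so $U\ge cZ$ by (i). In that case (4.1) gives $K\ge cZf^{-8}$, and (4.10) gives $K\le Cf^8\Gamma/y$.

In both cases $f^{-2}K\le C(f^{-2}+f^6/y)\Gamma$. So the derivative above is at most $C$ whenever $Z$ exceeds a large fixed multiple of $h^{12}$. Since $h$ increases, $t_1\le1$ and $Z(0)\le Cf_0^{12}$, we conclude that
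$$Z\le Ch^{12}.\tag{4.12}$$

**Excess energy decays.** We claim that $\dot Z\le-cZ\Gamma$ whenever $Z\ge200e^{f-k}$. This follows directly from (iii) if $d\ge Z^{5/2}$ or $m\ge\frac32Z$.

Suppose that neither holds. Then $\mathsf e\le2$, and (i) gives $4\pi U\ge Z/5$. Hence $V(p)\ge2e^{-k}$, and (4.2) gives $K\ge cZ$. But (iv) gives $K^2\le CZ^{7/4}$, which is impossible for large $Z$. This proves the claim.

Combining the claim with (iii) in the case $Z\le200e^{f-k}$, we have at all times
$$\dot y\le-cy\Gamma+Cm\,e^{(f-k)/2}.\tag{4.13}$$

**The bubble does not run ahead.** Put $\tilde k=(k^7+Q)^{1/7}$. By (4.10) and (4.12), $|\tilde k-k|\le C$ and $\frac d{dt}\tilde k\le Ch^{-6}y\Gamma$. For a large constant $C_1$, consider
$$\Xi=h-12\log h-\tilde k-C_1yh^{-6}.$$
It differs from $f-k-12\log f$ by a bounded amount. By (4.13),
$$\dot\Xi\ge m\big(\kappa/2-Ce^{\Xi/2}\big).$$
Since $\Xi(0)\ge-C$, it follows that $\Xi\ge-C$ throughout. Together with (i) and (4.12), this gives
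$$cf^{12}\le e^{f-k}\le e^{f-k}\big(1+k\sin^2(\Theta/2)\big)=U\le CZ\le Cf^{12}.\tag{4.14}$$
For large $k_0$, (4.11) and (4.14) make every inequality in (H) strict.

**The time is finite.** By (4.1) and (4.14), $K\ge ch^4$. So (4.10) and (4.13) give $h^8\le-C\dot y+Ch^6\dot h$. As $h$ increases,
$$1\le-C\tfrac d{dt}(yh^{-8})+Ch^{-2}\dot h .$$
Integration yields $t_1\le C/f_0<1$.

By continuity, (H) therefore holds on the whole interval $[0,T)$ of smooth existence, and $T\le C/f_0$. If the systole stayed bounded below, Lemma 4.1 would bound $|du|_g$ and exclude bubbling. By [R], the systole must therefore tend to zero. The other geodesics stay long, so $\ell(t)\to0$ as $t\uparrow T$.

### 4.5 The length stays bounded

By (4.4), (4.7) and (2.5), it suffices to bound $\int_{x_c}^{e^{-5}}|\bar v_x|\,dx$. We use Bernstein's method on the domain $x_c(t)\le x\le e^{-5}$.

Put $\mathcal H=\partial_t-\partial_x(\rho^2\partial_x\,\cdot)$ and $z=x\bar v_x$. By (4.9), $\mathcal Hz=-2\lambda^2\bar v_{xx}-xH_x$. Hence
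$$\begin{aligned}\mathcal H|z|^2&=-2\rho^2|z_x|^2-4\lambda^2\,\bar v_x\cdot(z_x-\bar v_x)-2z\cdot xH_x\le6\lambda^2|\bar v_x|^2+C\rho^7|z|,\\ \mathcal H|\bar v|^2&\le-2\rho^2|\bar v_x|^2+C\rho^7|\bar v|.\end{aligned}$$
Write $\xi=\log(1/x)$. Since $x\ge\lambda^2$ on the domain, the function $\Psi=|z|^2+3|\bar v|^2$ satisfies
$$(\mathcal H-1)\Psi\le C\rho^{14}\le C\xi^{-4}.$$

The function $\xi^{-4}$ is concave in $x$ for $\xi\ge5$. So $\partial_x(\rho^2\partial_x\xi^{-4})\le8\xi^{-5}$, and
$$(\mathcal H-1)(e^{4t}\xi^{-4})\ge\xi^{-4}.$$

At $x=x_c$, (4.7) and $|p|=k^{-2}$ give $\Psi\le Cf^{-4}\le C\xi^{-4}$. The same bound holds at $t=0$. At $x=e^{-5}$ we have $\Psi\le C$. The maximum principle gives $\Psi\le C\xi^{-4}$ on the whole domain. Therefore
$$\int_{x_c}^{e^{-5}}|\bar v_x|\,dx\le C\int_0^{e^{-5}}\frac{dx}{x\log^2x}<\infty,$$
uniformly for $t<T$. This proves Theorem B. ∎
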